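\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Jscr}{\mathscr{J}}
\newcommand{\Mfr}{\mathfrak{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\afr}{\mathfrak{a}}
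\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\rfr}{\mathfrak{r}}

\title{The product structure of Newton strata before perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to perfection, a Newton stratum in the good reduction of a Shimura variety of Hodge type is locally the product of a central leaf and a Rapoport-Zink space. We prove that the stratum itself, and each of its infinitesimal neighbourhoods in the integral model, is syntomic locally such a product, once the Rapoport-Zink space is suitably thickened. The reduced Rapoport-Zink space can be used if and only if a Hodge-Newton condition holds. In all other cases the central leaves and the isogeny leaves are tangent at every point. We also find Newton strata in the Siegel moduli space which are not \'etale locally the product of a central leaf with any scheme of finite type.
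\end{abstract}

\maketitle

\section{Introduction}

A Newton stratum of a Shimura variety carries two foliations, by central leaves and by isogeny leaves. Oort \cite{Oort} showed that in the Siegel moduli space they give a product decomposition up to a finite morphism. For Shimura varieties of PEL type, Mantovan \cite{Man} expressed this through Igusa varieties and Rapoport-Zink spaces, and Caraiani and Scholze \cite{CS} passed to infinite level. Hamacher \cite{Ham} extended both constructions to Hodge type (see also \cite{Zhang}). His main theorem says that, after perfection, a Newton stratum is pro\'etale locally the product of a central leaf and a Rapoport-Zink space. This has since been carried over to parahoric level \cite{Kim,HK}, and Igusa stacks now combine all strata into one fibre product formula for Shimura varieties of abelian type \cite{DHKZ1,DHKZ2}.

These results yield an actual product only after passing to perfect schemes or v-sheaves, or with factors which are not of finite type. Here we determine what is true before perfection.

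We work in the setting of \cite{Ham}. Let $p>2$, $k=\overline{\mathbb F}_p$ and $W=W(k)$. Let $\Sscr$ be the base change to $W$ of the canonical integral model of a Shimura variety of Hodge type, of small enough level which is hyperspecial at $p$. Denote by $G$ the associated reductive group over $\mathbb Z_p$ and by $\mu$ the dominant Hodge cocharacter, with Galois average $\mu^\diamond$. We fix a non-empty Newton stratum $S^\bbf\subset\Sscr\otimes k$ with its reduced structure. Let $\nu$ be its dominant Newton point and $M$ the centraliser of $\nu$.

Let $C\subset S^\bbf$ be a completely slope divisible central leaf, $d$ its dimension, and $(\Jscr_m)$ the Igusa tower over $C$. The perfect Igusa variety is $\Ig=\varprojlim\Jscr_m^{(p^{-N})}$. We write $\Mfr$ for the Rapoport-Zink formal scheme, $\Mscr$ for its reduced subscheme and
\[
 \pi_\infty\colon\Ig\times\Mscr\to S^\bbf
\]
for the almost product morphism.

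\subsection{The flat product structure}
Our first result holds for every Newton stratum and involves only schemes of finite type.

\begin{theorem}\label{thm A}
Let $U\subset\Mscr$ be a quasi-compact open subscheme.
\begin{enumerate}[(1)]
\item There is a closed subscheme $U'\subset\Mfr|_U$, of finite type over $k$ and with $U'_\red=U$, with the following property. For suitable $J=\Jscr_m^{(p^{-N})}$ and $a\geq0$, the almost product morphism $J\times U\to S^\bbf$ extends to the top row of a diagram
\[
\begin{tikzcd}
 J\times U'\arrow{r}\arrow{d}[swap]{\pr_1}&S_U\arrow{r}\arrow{d}{q}&S^\bbf\\
 J\arrow{r}{F^a}&J^{(p^a)}
\end{tikzcd}
\]
in which the square is Cartesian, $F$ is the relative Frobenius and $S_U\to S^\bbf$ is \'etale. In particular, $J\times U'\to S^\bbf$ is quasi-finite and syntomic.
\item Let $S_n^\bbf$ be the $n$-th infinitesimal neighbourhood of $S^\bbf$ in $\Sscr$. Assume that $U$ is affine and let $C^\circ\subset C$ be an affine open subscheme. After increasing $m$ and $N$, the morphism $J|_{C^\circ}\times U'\to S^\bbf$ lifts to a quasi-finite syntomic morphism
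\[
 \tilde J\times_W U'_n\to S_n^\bbf,
\]
where $\tilde J$ is a smooth lift of $J|_{C^\circ}$ to $W/p^{n+1}$ and $U'_n\subset\Mfr|_U$ is a closed subscheme of finite type over $W/p^{n+1}$.
\end{enumerate}
\end{theorem}

For large $U$ the morphism $S_U\to S^\bbf$ is surjective. Thus $S^\bbf$ is \'etale locally a fibre bundle over a smooth variety, and it is syntomic locally isomorphic to $C\times U'$. Taking perfections gives back Hamacher's theorem, which is an input to the proof. Part (2) is a finite type form of the Caraiani-Scholze product structure.

\subsection{The product structure with reduced factors}
One would like to take $U'=U$. We determine when this is possible. For $y\in\Mscr(k)$, the deformation space of the corresponding Barsotti-Tate group contains the closed Newton stratum $N_y$, the central leaf $C_y$ and the isogeny leaf $I_y$. They are the completions of $S^\bbf$, of a central leaf and of $\Mscr$, respectively.

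\begin{theorem}\label{thm B}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\bbf$ is Hodge-Newton decomposable for $M$, that is, $\mu^\diamond-\nu$ is a rational linear combination of coroots of $M$.
\item At every closed point, $S^\bbf$ is \'etale locally isomorphic to $C\times\Mscr$, in such a way that the two leaves through the point become the two factors.
\item $\pi_\infty$ is flat.
\item There is a point $y\in\Mscr(k)$ such that $C_y\cap I_y$ is reduced.
\item For every $y\in\Mscr(k)$, the subscheme $I_y\subset N_y$ is defined by $d$ equations.
\item For every $U$, the images of the $J\times\{y\}$ in $S_U$ are the closed fibres of a smooth morphism from $S_U$ onto a $k$-scheme of finite type.
\end{enumerate}
\end{theorem}

So either the stratum is locally the product of its two leaves at every point, or the two leaves share a tangent direction at every point. Condition (a) holds for the basic and the $\mu$-ordinary stratum. In the Siegel moduli space, the failure of (a) has stronger consequences.

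\begin{theorem}\label{thm C}
Let $\Sscr$ be the moduli space of principally polarised Abelian varieties of dimension $g$. Then (a) holds if and only if all slopes lie in $\{0,\frac12,1\}$. If there is any other slope, then there is a point $y\in\Mscr(k)$ with the following properties.
\begin{enumerate}[(1)]
\item There is no isomorphism $\Ocal(N_y)\cong E\pot{\tau_1,\dots,\tau_d}$, with $E$ a complete local $k$-algebra, under which $C_y$ is defined by $\mfr_E$.
\item If every isoclinic part of slope in $(0,\frac12]$ has dimension one, then there is no isomorphism $\Ocal(N_y)\cong E\pot{\tau_1,\dots,\tau_d}$ at all.
\end{enumerate}
\end{theorem}

Part (2) applies to the generic Newton polygon of $p$-rank $f$ for every $f\leq g-3$. Weakly \'etale morphisms do not change strict henselisations. Hence the main theorem of \cite{Ham} becomes false for every $g\geq3$ if the perfection is simply omitted. We do not decide whether the hypothesis in (2) can be dropped.

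Section~\ref{sect background} collects the background and the local form of the almost product structure. Theorems~\ref{thm A}, \ref{thm B} and \ref{thm C} are proved in sections~\ref{sect flat}, \ref{sect reduced} and \ref{sect siegel}, respectively.

Several ideas come from earlier work. The homogeneity along central leaves which we use is a shadow of the action of the group of self-quasi-isogenies studied in \cite{CS,Kim}. The implication (a)$\Rightarrow$(b) is close to known results on Hodge-Newton filtrations and Serre-Tate theory \cite{MV,Hong,SZ}, so the main content of Theorem~\ref{thm B} lies in the converse implications. The two lattices in section~\ref{ss tangency} are modelled on Chai's description of leaves with two slopes \cite{Chai}.

\section{Shimura varieties of Hodge type}\label{sect background}

Let $\Xcal$ be the Barsotti-Tate group with crystalline Tate tensors over $\Sscr$. Central leaves, Newton strata and deformation spaces always take the tensors into account. Products of spectra of complete local rings are completed. An \emph{arc} is a local morphism from $\Spec k\pot\lambda$.

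\subsection{The almost product structure}
Let $X_0$ be the group defining $C$ and let $\rho\colon X_0\to X^\RZ$ be the universal quasi-isogeny over $\Mfr\otimes k$. We write $X_y$ for the fibre of $X^\RZ$ at $y$. We use the following results from \cite[\S\S2, 4, 5]{Ham}; see also \cite{HP} and \cite[\S5]{HK}.

\begin{enumerate}[(P1)]
\item The central leaves are closed in $S^\bbf$ and smooth of dimension $d=\sum_{\alpha>0}\langle\alpha,\nu\rangle$. The $\Jscr_m$ are finite \'etale covers of $C$. Over $\Ig$ there is a universal isomorphism $j\colon X_0\to\Xcal$.
\item There is a morphism $\pi\colon W(\Ig)\times_W\Mfr\to\Sscr$ extending $\pi_\infty$. In characteristic $p$ one has locally $\pi^*\Xcal=\Xcal/j(\ker p^{m_1}\rho)$ for large $m_1$, so that $j$ induces an isomorphism $\pr_2^*X^\RZ\cong\pi^*\Xcal$. For $x\in\Ig(k)$ and $y\in\Mscr(k)$, the morphism $\Theta_x=\pi(x,\cdot)$ induces an isomorphism $\Mfr_y^\wedge\cong\Sscr^\wedge_{\Theta_x(y)}$, both sides being the deformation space of $X_y$.
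\item The perfection of $\pi_\infty$ is a pro\'etale torsor under the group $J_b$ of self-quasi-isogenies of $X_0$.
\end{enumerate}

Given a quasi-compact open $U\subset\Mscr$, we write $J=\Jscr_m^{(p^{-N})}$. We always take $m$ and $N$ so large that the kernel in (P2) is killed by $p^m$ over $U$ and that $j|_{X_0[p^m]}$ is defined over $J$. Then $\pi_\infty$ descends to $J\times U\to S^\bbf$.

The perfection of this morphism is \'etale, as its source is open in the quotient of the torsor (P3) by an open subgroup. By topological invariance of the \'etale site, it factors as
\[
 J\times U\xrightarrow{\ h\ }S_U\longrightarrow S^\bbf,
\]
where $S_U$ is \'etale over $S^\bbf$ and $h$ is a finite universal homeomorphism of reduced schemes.

\begin{remark}\label{rem dense}
The $k$-points of $J$ and of $\Ig$ are schematically dense, and they remain so after taking the product with any $k$-scheme $Q$ \cite[11.10.6]{EGA}. Thus a closed subscheme of $J\times Q$ or $\Ig\times Q$ which contains every $\{x\}\times Q$ is the whole scheme.
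\end{remark}

\subsection{The local product structure}
For $y\in U(k)$, let $D=D_y$ be the spectrum of the complete local ring of $\Mfr\otimes k$ at $y$. The universal deformation algebraises over $D$, and we denote it by $\Xcal$ again. By excellence, every $\Theta_x$ identifies the reduced subschemes $N_y$ and $C_y$ of $D$ with the completions of $S^\bbf$ and of the central leaf of $X_y$. Put
\[
 A=\Ocal(N_y),\qquad B=\Ocal(I_y)=\hat\Ocal_{\Mscr,y},
\]
and write $\afr_Y\subset A$ for the ideal of a closed subscheme $Y\subset N_y$.

A point $x\in\Ig(k)$ identifies the completion of $J$ at the image of $x$ with the $p^{-N}$-th Frobenius twist of the central leaf in the deformation space of $X_0$. We denote this twist by $\hat J=\Spec k\pot s$, where $s=(s_1,\dots,s_d)$. Completing $h$ at $(x,y)$ gives a finite universal homeomorphism
\[
 \hat h\colon\hat J\times I_y\to N_y,\qquad A\subset B\pot s.
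\]
On $s=0$ it is the inclusion of $I_y$. It maps $\hat J\times\{y\}$ into $C_y$ by (P2), and onto $C_y$ for reasons of dimension. In particular $C_y\cap I_y$ is finite, and $\Xcal$ becomes constant over the perfection of $C_y$. We put
\[
 v(y)=\deg(\hat J\times\{y\}\to C_y),\qquad\iota(y)=\operatorname{length}(C_y\cap I_y).
\]

\begin{lemma}\label{lem local}
The morphism $\hat h$ does not depend on $x$. The fibre of $h$ through $(x,y)$ has length $v(y)\iota(y)$.
\end{lemma}
\begin{proof}
Automorphisms of a constant Barsotti-Tate group over a domain are constant \cite[\S3.2]{Ham}. So over the perfection of $\hat J$, the isomorphism $j$ is the unique trivialisation of the universal deformation of $X_0$ which is the identity at the closed point. By faithful flatness, $j|_{X_0[p^m]}$ over $\hat J$ does not depend on $x$. Hence neither does the deformation $\Xcal/j(\ker p^{m_1}\rho)$, which determines $\hat h$.

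Let $Q=C_y\cap I_y=\Spec B/\mathfrak q$. Every $\{x\}\times Q$ is mapped into the central leaf of $X_y$, hence so is $J\times Q$ by Remark~\ref{rem dense}. Thus $\afr_{C_y}B\pot s\subset\mathfrak qB\pot s$. Reducing modulo $s$ and applying Nakayama's lemma gives equality. The fibre of $h$ is therefore cut out in $(B/\mathfrak q)\pot s$ by $d$ coordinates of $C_y$. These form a regular sequence of colength $v(y)$ in $k\pot s$. So the fibre is free of rank $v(y)$ over $B/\mathfrak q$.
\end{proof}

\subsection{Deformation spaces}\label{ss def}
Let $G\subset\GL(V)$ be the representation over $\mathbb Z_p$ which models the contravariant Dieudonn\'e modules, and let $\gfr$ be the Lie algebra of $G_W$. Let $T$ be the maximal torus of the Borel subgroup used to define dominance. Let $P^\pm=MR^\pm$ be the parabolic subgroups whose unipotent radicals $R^\pm$ have the roots $\alpha$ with $\pm\langle\alpha,\nu\rangle>0$. We choose generators $\xi_\alpha$ of the root spaces of $\gfr$.

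Let $y\in\Mscr(k)$. By the Iwasawa decomposition, we can identify $\mathbb D(X_y)$ with $V_W$ so that its slope filtration is the filtration defined by $\nu$, with stabiliser $P^-$. By the Bruhat decomposition, we can further assume that the Hodge filtration is the weight one part of a Weyl conjugate $\mu_y\in X_*(T)$ of $\mu$. The Frobenius then has the form
\[
 b\sigma=g_y\,\sigma\circ\mu_y(p),\qquad g_y\in P^-(W).
\]
We put $\varphi=\Ad(b)\sigma$. The \emph{weight} of a root $\alpha$ is $\langle\alpha,\mu_y\rangle\in\{-1,0,1\}$, and a lower index $-1$, $0$ or $1$ on a representation denotes a weight space. We call $y$ \emph{split} if one can take $g_y\in M(W)$, and then we always do so.

Let $O$ be a perfect $k$-algebra and $u\in R^-(W(O))$. As $\varphi$ has negative slopes on $R^-$, the product
\begin{equation}\label{eq f}
 f(u)=\varphi^{-1}(u)^{-1}\,\varphi^{-2}(u)^{-1}\cdots\in R^-(W(O)[1/p])
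\end{equation}
converges $p$-adically. It satisfies $ub\,\sigma(f(u))=f(u)\,b$. Applied to the image $b_M$ of $b$ in $M$, this shows that $b_M\in\bbf$. Hence $\gr X_y=X_{y^{\gr}}$ for a split point $y^{\gr}\in\Mscr(k)$ with $\mu_{y^{\gr}}=\mu_y$.

We use Faltings' description of $D$ (\cite[\S7]{Fal}, \cite[\S1.5]{Kis}). One has $D=\Spec k\pot{t_\alpha}$, where $\alpha$ runs through the roots of weight $-1$. Over $W\pot{t_\alpha}$, with $\sigma(t_\alpha)=t_\alpha^p$, the Dieudonn\'e module of $\Xcal$ is $V\otimes W\pot{t_\alpha}$ with constant Hodge filtration and Frobenius
\[
 ub\sigma,\qquad u=1+\sum t_\alpha\xi_\alpha.
\]
Its values on rings of Witt vectors are obtained by $t_\alpha\mapsto[t_\alpha]$. Up to sign, the resulting identification of the tangent space with $\gfr_{-1}\otimes k$ is that of Grothendieck-Messing theory. For $H\in\{M,P^\pm,R^\pm\}$, let $D_H\subset D$ be the coordinate subspace given by the roots of $H$.

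\begin{remark}\label{rem f}
Let $O$ be a perfect local domain with residue field $k$, and let $\Spec O\to D_{R^-}$ be a local morphism. Any quasi-isogeny between $X_y\otimes O$ and $\Xcal_O$ which is the identity at the closed point is given by $f(u)$. Indeed, $f(u)$ is the identity at the closed point, and automorphisms of a constant isocrystal over $O$ are constant \cite[Lemma~3.9]{RR}.
\end{remark}

\begin{lemma}\label{lem HN}
Put $e_y=\dim D_{R^+}$. Then $\dim D_{R^-}=d+e_y$. For any given $y$, condition (a) of Theorem~\ref{thm B} is equivalent to $e_y=0$.
\end{lemma}
\begin{proof}
Let $\chi$ be the sum of the roots of $R^+$. Computing the valuation of the determinant of $\varphi$ on the Lie algebra of $R^-$ in two ways gives $d=\langle\chi,\nu\rangle=\langle\chi,\mu_y\rangle$. This is the first assertion.

The character $\chi$ is Galois invariant, vanishes on the coroots of $M$ and is positive on all other positive coroots. Since $\nu\leq\mu^\diamond$, condition (a) is equivalent to $\langle\chi,\mu\rangle=d$. If $e_y=0$, the $M$-dominant conjugate of $\mu_y$ is dominant. It thus equals $\mu$, and $\langle\chi,\mu\rangle=d$. If instead a root $\alpha$ of $R^+$ has weight $-1$, then $\mu_y+\alpha^\vee$ is conjugate to $\mu$. Hence $\langle\chi,\mu\rangle\geq d+\langle\chi,\alpha^\vee\rangle>d$.
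\end{proof}

We identify $D_M\subset D_y$ with $D_M\subset D_{y^{\gr}}$. Over the latter, the deformation is a direct sum of deformations of the isoclinic parts of $\gr X_y$. Let $N_M\subset D_M$ be the reduced locus where all of them stay isoclinic.

\begin{lemma}\label{lem parabolic}
\begin{enumerate}[(1)]
\item $D_{P^-}$ is the largest closed subscheme of $D$ over which the slope filtration of $X_y$ lifts. The associated graded group is classified by the projection $D_{P^-}\to D_M$. If $y$ is split, the same holds for $P^+$ and the opposite filtration.
\item $(N_y\cap D_{P^-})_\red=N_M\times D_{R^-}$ and $C_y\subset D_{R^-}$.
\item If $y$ is split, then $I_y^+:=N_M\times D_{R^+}$ is contained in $I_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The connection form satisfies $\omega=-du\,u^{-1}+\Ad(ub)\sigma^*\omega$. Iterating this equation shows that over $D_{P^-}$ it takes values in the Lie algebra of $P^-$. So the filtration of $V$ is a filtration by Dieudonn\'e crystals, with the asserted graded object. By de Jong's equivalence \cite[Main Theorem~1]{dJ} it comes from a filtration of $\Xcal$.

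Conversely, take an Artinian point of $D$ over which the filtration lifts. By induction on the length, we may assume that it agrees with a point of $D_{P^-}$ modulo an ideal $\mathfrak i$ killed by the maximal ideal. The difference of the two points lies in $\gfr_{-1}\otimes\mathfrak i$. It preserves the filtration of $V$ by Grothendieck-Messing theory, so the given point lies in $D_{P^-}$. The proof for $P^+$ is the same.

(2) The first assertion follows from (1) and the semicontinuity of the Newton polygons of the graded pieces. For the second, let $O$ be the perfection of $\Ocal(C_y)$, so that $\Xcal_O\cong X_y\otimes O$. The descent datum is an automorphism of $X_y$ over $O\otimes_{\Ocal(C_y)}O$. This ring has connected spectrum, and the automorphism is the identity on the diagonal.

Over any $k$-algebra, a constant isoclinic group has no non-zero homomorphisms to one of smaller slope, and its endomorphisms are locally constant \cite[\S4.1]{CS}. So the descent datum preserves the slope filtration and is trivial on the graded pieces. Hence the filtration lifts over $C_y$ with constant graded pieces, and (1) gives $C_y\subset D_{R^-}$.

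(3) It suffices to show that every arc in $I_y^+$ lies in $I_y$. Over such an arc, $\Xcal$ has a filtration with isoclinic graded pieces whose first step $X'$ has the smallest slope. By \cite[Cor.~2.2]{OZ}, a group with constant Newton polygon over a normal base is isogenous to one with a slope filtration. So there is a homomorphism $\Xcal\to Y$ to an isoclinic group which restricts to an isogeny on $X'$. Then $\Xcal\to(\Xcal/X')\times Y$ is an isogeny.

By induction, $\Xcal$ is isogenous to a product of isoclinic groups. Over $k\pot\lambda$ these are isogenous to constant groups \cite[Prop.~3.3]{OZ}. Thus the arc defines a morphism from the reduced \emph{scheme} $\Spec k\pot\lambda$ to the Rapoport-Zink space for $\GL(V)$. It therefore kills an ideal of definition, that is, it lies in $I_y$.
\end{proof}

\section{The flat product structure}\label{sect flat}

\subsection{Construction in the special fibre}
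\begin{proof}[Proof of Theorem~\ref{thm A}(1)]
Choose $a$ such that $\Ocal_{S_U}\subset h_*\Ocal_{J\times U}$ contains all $p^a$-th powers. Put $\bar J=J^{(p^a)}$. We obtain a morphism $q\colon S_U\to\bar J$ with $q\circ h=F^a\circ\pr_1$.

Let $x\in\Ig(k)$ have image $\bar x$ in $\bar J$. The closed formal subscheme $\mathfrak N=\Theta_x^{-1}(S^\bbf)$ of $\Mfr|_U$ has completions $N_y$, so it does not depend on $x$. As $S_U$ is \'etale over $S^\bbf$, the restriction of $\Theta_x$ lifts uniquely to a morphism $\theta_x\colon\mathfrak N\to S_U$ extending $h(x,\cdot)$. We define
\[
 U'=\theta_x^{-1}(q^{-1}(\bar x)).
\]
Its complete local ring at $y$ is $A/(s_1^{p^a},\dots,s_d^{p^a})$. By Lemma~\ref{lem local} this does not depend on $x$, so neither does $U'$. The reduced quotient of this ring is $B$. Hence the ideal of $U$ in $U'$ is nilpotent, and $U'$ is a scheme of finite type with $U'_\red=U$. The morphism
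\begin{equation}\label{eq fibre}
 \theta_x\colon U'\to q^{-1}(\bar x)
\end{equation}
is bijective on $k$-points and induces isomorphisms of complete local rings. It is thus an isomorphism.

By Remark~\ref{rem dense}, the restriction of $\pi$ to $\Ig\times U'$ factors through $S^\bbf$. It lifts to $S_U$, because it does so on $\Ig\times U$. By the same remark, the lift is a morphism over $\bar J$. It descends to some $J'=\Jscr_{m'}^{(p^{-N'})}$, and we obtain a $J'$-morphism
\[
 J'\times U'\to J'\times_{\bar J}S_U.
\]
Its source is flat over $J'$ and its closed fibres are the isomorphisms \eqref{eq fibre}. By the fibre criterion for flatness it is \'etale. Being bijective on $k$-points, it is an isomorphism.

Finally, we replace $J$ by $J'$, $\bar J$ by its finite \'etale cover $\Jscr_{m'}^{(p^{a-N})}$, and $S_U$ by its pull-back to this cover. Then $J\to\bar J$ is a power of the Frobenius of a smooth variety, which is finite and syntomic.
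\end{proof}

\subsection{Relation with the Caraiani-Scholze product structure}
\begin{proof}[Proof of Theorem~\ref{thm A}(2)]
We replace $\Sscr$ by an open subscheme in which $S^\bbf$ is closed, with ideal $\Ical$. Let $\Kcal$ be the ideal of $\mathfrak N$ in $\Mfr|_U$. It contains $p$, and it is generated by $\Theta_x^*\Ical$ for every $x$.

Consider the pull-back of $\Ical^i/\Ical^{i+1}$ to $S_U$. It is flat over a dense open subset of $\bar J$. By Lemma~\ref{lem local}, its completed stalk at $h(x,y)$ is independent of $x$ as a $k\pot{s^{p^a}}$-module. Hence it is flat over all of $\bar J$.

Pull back local coordinates at one point $\bar x$ along $q\circ\theta_x$, and lift them to functions $f_1,\dots,f_d$ on the affine formal scheme $\Mfr|_U$. They define $U'$ in $\mathfrak N$. By the flatness just proved, they form a regular sequence on every $\Kcal^i/\Kcal^{i+1}$. Therefore $U'_n:=V(\Kcal^{n+1},f_1,\dots,f_d)$ satisfies
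\begin{equation}\label{eq graded}
 \gr_\Kcal^i\Ocal_{U'_n}=(\Kcal^i/\Kcal^{i+1})\otimes\Ocal_{U'}\qquad(i\leq n).
\end{equation}

Choose a smooth lift of $C^\circ$ to $W/p^{n+1}$ and a lift of its Frobenius. They induce compatible smooth lifts $\tilde J$ of all the $J|_{C^\circ}$. The limit of these is a flat lift of $\Ig|_{C^\circ}$, hence equal to $W_{n+1}(\Ig|_{C^\circ})$. So for large $m$ and $N$, the morphism $\pi$ descends to $\tilde\pi\colon\tilde J\times_WU'_n\to\Sscr$.

By part (1), $\tilde\pi$ pulls $\Ical$ back into the ideal generated by $\Kcal$. It thus factors through $S^\bbf_n$ and induces morphisms of coherent sheaves on $J|_{C^\circ}\times U'$,
\[
 (\Ical^i/\Ical^{i+1})\otimes\Ocal_{J\times U'}\to\Ocal_J\otimes_k\gr_\Kcal^i\Ocal_{U'_n}\qquad(i\leq n).
\]
By \eqref{eq graded} and (P2), they are bijective on every $\{x\}\times U'$. As the target is flat over $J$, they are bijective. In particular, $\Ical$ and $\Kcal$ generate the same ideal on $\tilde J\times_WU'_n$. Since $J\times U'\to S^\bbf$ is flat, the local criterion \cite[Thm.~22.3]{Mat} shows that $\tilde\pi$ is flat over $S^\bbf_n$. Its fibres are those of $J|_{C^\circ}\times U'\to S^\bbf$, so it is quasi-finite and syntomic.
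\end{proof}

\section{The product structure with reduced factors}\label{sect reduced}

We now prove Theorem~\ref{thm B}. Clearly (b) implies (d) and (e). We show that (a) implies (b), (c) and (f), that (d) implies (a), and that each of (c), (e) and (f) implies (d).

\subsection{The Hodge-Newton decomposable case}
\begin{proposition}
If (a) holds, there is a smooth morphism $r\colon S_U\to U$ with $r\circ h=\pr_2$. Moreover, (b), (c) and (f) hold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem HN}, at every point $y$ all roots of $R^-$ have weight $\leq0$. So the element \eqref{eq f} which $\sigma$-conjugates $b_M$ to $b$ is integral, and $y$ is split. The slope projectors are quasi-endomorphisms of $X^\RZ$. The closed subscheme of $\Mscr$ where they are endomorphisms contains all $k$-points, so it is $\Mscr$. Thus $X^\RZ|_\Mscr$ is a direct sum of isoclinic groups. Lemma~\ref{lem parabolic} now gives $I_y=N_M$ and, by dimension, $C_y=D_{R^-}$.

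We claim that $N_y=I_y\times C_y$. The irreducible components of $N_y$ are the sets $\hat h(\hat J\times Z)$ for the irreducible components $Z$ of $I_y$, and $\hat h(\hat J\times Z)$ meets $I_y$ in $Z$. The irreducible subscheme $Z\times D_{R^-}$ of $N_y$ contains $Z$ and has dimension $\dim Z+d$. So it equals $\hat h(\hat J\times Z)$, which proves the claim.

By Lemma~\ref{lem parabolic}(1), the projection $N_y\to I_y$ classifies the graded group of the slope filtration. Over $\hat J$, the group $\Xcal$ has a slope filtration with constant graded pieces, compatible with $j$. The subgroup $\ker p^{m_1}\rho$ is a direct sum of subgroups of the isoclinic parts of $X_0$. Hence the graded group of $\Xcal/j(\ker p^{m_1}\rho)$ is $\pr_2^*X^\RZ$. In other words, the composition of $\hat h$ with $N_y\to I_y$ is $\pr_2$.

Functions on $U$ therefore vanish in all completions of the coherent sheaf $h_*\Ocal_{J\times U}/\Ocal_{S_U}$. This gives $r$. It is smooth, since its completions are the projections $I_y\times C_y\to I_y$. This proves (f). As $h(x,\cdot)$ is a section of $r$, it also proves (b). Finally, $h$ is a finite morphism between smooth $U$-schemes of the same relative dimension. So it is flat, which proves (c).
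\end{proof}

\subsection{Tangency of the leaves}\label{ss tangency}
\begin{proposition}
If $\iota(y)=1$ for one point $y$, then (a) holds.
\end{proposition}
\begin{proof}
The scheme $I'=(I_y\cap D_{R^-})_\red$ is the zero set in $D_{R^-}\subset N_y$ of the $d$ functions $s_i^{p^a}$. So $\dim I'\geq e_y$. Its tangent space meets that of $C_y\subset D_{R^-}$ trivially. Hence $I'$ is regular, and the two tangent spaces span that of $D_{R^-}$. In particular, the tangent space of $D_{R^-}$ is spanned by tangent vectors of arcs in $C_y$ and arcs in $I'$.

Define the level of a root of $R^-$ as the number of negative simple roots outside $M$ occurring in it, counted with multiplicity. The quotient of $R^-$ by the root groups of level at least two is a vector group on which $P^-$ acts linearly. Let $\Lambda$ be its module of $W$-points. Then $\varphi$ has negative slopes on $\Lambda[1/p]$, and
\begin{equation}\label{eq weights}
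 \varphi^{-1}\Lambda=p\Lambda_{-1}\oplus\Lambda_0\oplus p^{-1}\Lambda_1.
\end{equation}
We consider the $\varphi^{-1}$-stable lattices
\[
 \Lambda^\circ=\bigcap_{n\geq0}\varphi^n\Lambda\ \subset\ \Lambda\ \subset\ \Lambda^\bullet=\sum_{n\geq0}\varphi^{-n}\Lambda.
\]

Take an arc in $C_y$ or in $I'$, and let $O$ be the $\lambda$-adic completion of the perfection of $k\pot\lambda$. Every element of $W(O)$ has a unique expansion $\sum c_i[\lambda]^i$ with $i\in\mathbb Z[1/p]_{\geq0}$ and $c_i\in W$. The image of $u$ in $\Lambda\otimes W(O)$ is divisible by $[\lambda]$, so it has the form $\bar u=\sum_{i\geq1}u_i[\lambda]^i$. Modulo $p$, the coefficient $u_1$ is the image of the tangent vector of the arc. Put
\[
 c=\sum_{l\geq0}\varphi^{-l}(u_{p^l}).
\]
The image of $f(u)$ is $\bar f=-\sum_{l\geq1}\varphi^{-l}(\bar u)$. Its coefficient at $[\lambda]$ is $u_1-c$, and its coefficient at $[\lambda]^{1/p^n}$ is $-\varphi^{-n}(c)$ for $n\geq1$. We claim that $c\in\Lambda^\circ$.

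If the arc lies in $C_y$, then $\Xcal_O$ is constant. So $\bar f$ is integral by Remark~\ref{rem f}, and the claim follows.

If the arc lies in $I'$, then $\Xcal$ is isogenous to a constant group already over $k\pot\lambda$. By Remark~\ref{rem f}, some multiple $p^{n_0}\bar f$ has coordinates in $W(\lambda k\pot\lambda)$. Such a Witt vector has the form $\sum p^l[x_l^{1/p^l}]$ with $x_l\in\lambda k\pot\lambda$, so its coefficient at $[\lambda]^{1/p^n}$ is divisible by $p^n$. Therefore the sequence $(p\varphi)^{-n}(c)$ is bounded. Now $p\varphi$ preserves $\Lambda$. Write $\Lambda=\Lambda'\oplus\Lambda''$ with $p\varphi$ bijective on $\Lambda'$ and topologically nilpotent on $\Lambda''$. Boundedness forces the $\Lambda''$-component of $c$ to vanish. As $\varphi^{-1}\Lambda'\subset\Lambda'$, the definition of $c$ gives $c\in\Lambda'\subset\Lambda^\circ$. This proves the claim.

In both cases, $u_1\in\Lambda^\circ+\varphi^{-1}\Lambda^\bullet$. These elements $u_1$ span $\Lambda_{-1}$ modulo $p$. With \eqref{eq weights} we obtain
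\[
 \Lambda^\bullet=\Lambda+\varphi^{-1}\Lambda^\bullet=\Lambda^\circ+\varphi^{-1}\Lambda^\bullet.
\]
By iteration, $\Lambda^\bullet=\Lambda^\circ+\varphi^{-n}\Lambda^\bullet$ for all $n$. As $\varphi^{-1}$ is topologically nilpotent, $\Lambda^\bullet=\Lambda^\circ$. So $\Lambda$ is $\varphi^{-1}$-stable, that is, $\Lambda_1=0$.

The set of roots of level one is stable under the Weyl group of $M$ and contains the negative simple roots outside $M$. Hence the $M$-dominant conjugate of $\mu_y$ is dominant, and $e_y=0$. We conclude by Lemma~\ref{lem HN}.
\end{proof}

\subsection{The degree of the almost product morphism}
Let $Z=\Spec B_Z$ be an irreducible component of $I_y$ and let $A_Z$ be the image of $A$ in $B_Z\pot s$. We denote by $w(Z)$ the degree of the extension of fraction fields of $A_Z\subset B_Z\pot s$. It is the generic rank of $h_*\Ocal_{J\times U}$ on the corresponding component of $S_U$. So by Lemma~\ref{lem local},
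\begin{equation}\label{eq generic}
 w(Z)=v(y_1)\iota(y_1)
\end{equation}
for a general point $y_1$ of the component of $U$ which contains $Z$. The ring $B_Z\pot s/\afr_ZB_Z\pot s$ has the single minimal prime $(s)$. Let $\ell(Z)$ be its length at this prime.

\begin{lemma}\label{lem degree}
Assume that $t_1,\dots,t_d\in A$ vanish on $Z$ and restrict to coordinates on $C_y$. Then
\[
 w(Z)\leq\ell(Z)\leq v(y).
\]
If $\ell(Z)=v(y)$, then $\afr_ZB_Z\pot s=(t_1,\dots,t_d)B_Z\pot s$.
\end{lemma}
\begin{proof}
The prime $(s)$ is the only prime of $B_Z\pot s$ above $\afr_ZA_Z$, and both have the same residue field. So $\ell(Z)$ is the dimension of a fibre of the finite $A_Z$-module $B_Z\pot s$. This gives the first inequality.

The $t_i$ form a regular sequence of colength $v(y)$ in $k\pot s$. So $B_Z\pot s/(t_1,\dots,t_d)$ is free of rank $v(y)$ over $B_Z$. Its quotient by $\afr_Z$ has generic rank $\ell(Z)$. This gives the second inequality. In case of equality, the kernel of the quotient map is a torsion submodule of a free module, hence zero.
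\end{proof}

\begin{lemma}\label{lem branch}
There is a split point $y$ with $\dim I_y^+=\dim\Mscr$.
\end{lemma}
\begin{proof}
Over the normal locus of $S^\bbf$ there is an isogeny $Y\to\Xcal$ such that $Y$ has a slope filtration \cite[Cor.~2.2]{OZ}. Over a dense open subset, its kernel meets each step of the filtration in a flat subgroup. There $\Xcal$ has a slope filtration. Choose a point $\Theta_x(y')$ of this subset on a component of maximal dimension. By Lemma~\ref{lem parabolic}, $N_{y'}=N_M\times D_{R^-}$. Hence
\[
 \dim\Mscr=\dim S^\bbf-d=\dim N_M+e_{y'},
\]
and $y=(y')^{\gr}$ has the required property.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm B}]
Let $y$ be as in Lemma~\ref{lem branch}, and let $Z$ be a component of $I^+_y$ of maximal dimension. Then $Z$ is a component of $I_y$. Since $Z\subset D_{P^+}$ and $C_y\subset D_{R^-}$, Lemma~\ref{lem degree} applies to $Z$. Let $y_1$ be as in \eqref{eq generic}.

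If (c) holds, then $h$ is flat, because $\Ig\to J$ is faithfully flat. By Lemma~\ref{lem local}, $v(y)\iota(y)=w(Z)\leq v(y)$. So $\iota(y)=1$.

If (e) holds, then the $d$ generators of $\afr_{I_y}$ form a regular sequence of colength $v(y)\iota(y)$ in $k\pot s$. So $B\pot s/\afr_{I_y}B\pot s$ is free of this rank over $B$. Localising at the generic point of $Z$ gives $v(y)\iota(y)=\ell(Z)\leq v(y)$. Again $\iota(y)=1$.

Assume (f), and let $r\colon S_U\to Y$ be the smooth morphism. Put $r'=r\circ h(x,\cdot)\colon U\to Y$ for some $x$. Then $r\circ h=r'\circ\pr_2$, since this holds on $k$-points. We obtain a finite bijective morphism $J\times U\to S_U\times_YU$ between smooth $U$-schemes. It is flat, and its degree at $(x,y')$ is $v(y')$. So $v$ is locally constant on $U$. Now $v(y_1)\iota(y_1)=w(Z)\leq v(y)=v(y_1)$ gives $\iota(y_1)=1$.

In each case (d) holds.
\end{proof}

\section{The product structure in the Siegel moduli space}\label{sect siegel}

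\subsection{Products along a single leaf}
The following lemma holds for every $G$.

\begin{lemma}\label{lem product}
Assume that $A=E\pot{\tau_1,\dots,\tau_d}$ and $\afr_{C_y}=\mfr_EA$. Then $w(Z)\geq v(y)$ for every irreducible component $Z$ of $I_y$.
\end{lemma}
\begin{proof}
We have $A_Z=E'\pot\tau$, where $E'$ is the quotient of $E$ by a minimal prime. Let $(g_i)$ be a basis of $k\pot s$ over $\Ocal(C_y)=k\pot\tau$. It suffices to show that the $g_i\in B_Z\pot s$ are linearly independent over $A_Z$.

Suppose that $\sum a_ig_i=0$ is a non-trivial relation. Choose a local homomorphism $E'\to k\pot\lambda$ such that not all $a_i$ vanish in $k\pot{\lambda,\tau}$. Let $B'$ be the reduced quotient of $B_Z\pot s\otimes_{A_Z}k\pot{\lambda,\tau}$. As $\hat h$ is a universal homeomorphism, $B'$ is a domain containing $k\pot{\lambda,\tau}$. In $B'$ we may divide the relation by a power of $\lambda$, so that some coefficient is not divisible by $\lambda$.

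The prime of $B'$ above $(\lambda)$ contracts to the prime of $B_Z\pot s$ above $\mfr_{E'}A_Z$, which is the kernel of $B_Z\pot s\to k\pot s$. Reducing modulo it gives a non-trivial relation between the $g_i$ over $k\pot\tau$. This is a contradiction.
\end{proof}

\subsection{The minimal point}
From now on $G=\mathrm{GSp}_{2g}$. The Newton polygon determines the dimensions of the isoclinic parts, hence it determines $e_y$. The scheme $N_M$ is the product of the closed Newton strata in the deformation spaces of the isoclinic parts of slope $<\frac12$ and of the polarised part of slope $\frac12$. By a theorem of Oort, it is of pure dimension depending only on the Newton polygon (see \cite[Thm.~1.1]{HamLoc}). So Lemma~\ref{lem branch} shows that at \emph{every} split point, the components of $I^+_y$ are components of $I_y$ of dimension $\dim\Mscr$.

If all slopes lie in $\{0,\frac12,1\}$, all roots of $R^-$ have weight $\leq0$, so (a) holds. Assume now that there is another slope. We choose $y$ such that $X_y$ is the following minimal group.

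For every simple factor of slope $r/n<\frac12$, in lowest terms, take a module $V'$ with basis $e_0,\dots,e_{n-1}$, where $e_{i+n}=pe_i$ and $Fe_i=e_{i+r}$. Let $\mathbb D(X_y)$ be the orthogonal sum of the modules $V'\oplus V'^\vee$ and of supersingular planes with $Fe_0=e_1$ and $Fe_1=-pe_0$. After ordering the basis, $y$ is split and $\varphi$ permutes the root lines of $\gfr[1/p]$.

Let $\rfr\subset\gfr$ be the Lie algebra of $R^-$ and put $\rfr^\circ=\bigcap_{l\geq0}\varphi^l\rfr$. Let $\Psi$ be the set of roots $\alpha$ of weight $-1$ with $\xi_\alpha\in\rfr^\circ$.

\begin{lemma}\label{lem leaf}
$C_y$ is the coordinate subspace of $D$ with coordinates $(t_\alpha)_{\alpha\in\Psi}$.
\end{lemma}
\begin{proof}
Over the perfection of this subspace,
\begin{equation}\label{eq explicit}
 f(u)=\prod_{l\geq1}\Big(1-\sum_{\alpha\in\Psi}[t_\alpha^{1/p^l}]\,\varphi^{-l}(\xi_\alpha)\Big)
\end{equation}
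is integral. So the subspace lies in $C_y$. We have $\varphi^{-1}\rfr^\circ=\rfr^\circ\cap\varphi^{-1}\rfr$. Thus $\rfr^\circ/\varphi^{-1}\rfr^\circ$, which has length $d$, embeds into $\rfr/(\rfr\cap\varphi^{-1}\rfr)=\rfr_{-1}\otimes k$. As $\rfr^\circ$ is the sum of its intersections with the root lines, the image has the basis $(\xi_\alpha)_{\alpha\in\Psi}$. Hence $\#\Psi=d$.
\end{proof}

Fix a summand $V'\oplus V'^\vee$ with $0<r/n<\frac12$. The vector $e_i$ has weight $1$ for $n-r\leq i<n$ and weight $0$ for $0\leq i<n-r$. The symmetric homomorphisms $V'^\vee\to V'$ lie in $\rfr$, and $\varphi$ acts on them as $p^{-1}F\otimes F$. We denote their standard root vectors by $\xi_{i,j}$. We need three facts.

\begin{enumerate}[(i)]
\item The homomorphism $\eta\colon V'\to V'^\vee$ which sends $e_{n-1}$ to $e_{n-1}^\vee$ and kills the other basis vectors is a root vector of $R^+$ of weight $-1$. In particular $e_y>0$, so (a) fails.
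\item $\xi_{0,0}$ has weight $-1$, and $\varphi^{-1}\xi_{0,0}=p^{-1}\xi_{n-r,n-r}$. By Lemma~\ref{lem leaf}, its coordinate $t_{0,0}$ vanishes on $C_y$.
\item $\xi_{0,n-1}=\varphi^{-l_0}(\xi_\beta)$ for some $\beta\in\Psi$ and $l_0\geq1$.
\end{enumerate}

To see (iii), note that $\varphi^{-l}\xi_{0,n-1}$ has valuation $l-\lceil lr/n\rceil-\lfloor lr/n\rfloor\geq0$ for $l\geq0$. So $\xi_{0,n-1}\in\rfr^\circ$. As it has weight $0$, it even lies in $\varphi^{-1}\rfr^\circ$. Now take $l_0$ maximal with $\varphi^{l_0}\xi_{0,n-1}\in\rfr^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm C}]
The assertion on (a) has been proved above.

(1) Suppose that such an isomorphism exists. Let $Z$ be a component of $I_y^+$. The $t_\alpha$ with $\alpha\in\Psi$ vanish on $Z$ and are coordinates on $C_y$. By Lemmas~\ref{lem product} and \ref{lem degree}, they generate $\afr_ZB_Z\pot s$. As $t_{0,0}$ vanishes on $Z$, we obtain
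\begin{equation}\label{eq relation}
 t_{0,0}=\sum_{\alpha\in\Psi}c_\alpha t_\alpha\quad\text{in }B_Z\pot s.
\end{equation}
By (ii), the left hand side vanishes in $k\pot s$, where the $t_\alpha$ form a regular sequence. So the images of the $c_\alpha$ in $k\pot s$ lie in the ideal $(t_\alpha)_{\alpha\in\Psi}$.

Let $O$ be the common perfection of $\Ocal(C_y)$ and $k\pot s$. Let $\bar O=k[t_\beta^{1/p^\infty}]/(t_\beta)$ be its quotient by $t_\beta$ and by all roots of the other coordinates. Since $Z\supset D_{R^+}$, the vector $\eta$ defines a homomorphism $B_Z\to k[\epsilon]$, where $\epsilon^2=0$. Consider the composition
\[
 \psi\colon A\to B_Z\pot s\to O[\epsilon]\to\bar O[\epsilon].
\]
The $c_\alpha$ and the $t_\alpha$ are mapped into $\epsilon\bar O$. So \eqref{eq relation} gives $\psi(t_{0,0})=0$.

We now compute $\psi$ in a second way. It maps the maximal ideal into $\epsilon\bar O$, so it is given by an element $\zeta\in\gfr_{-1}\otimes\bar O$. By (P2), the pull-back of $\Xcal$ to $O[\epsilon]$ is isomorphic to the base change of the first order deformation $\eta$ of $X_y$. Modulo $\epsilon$, this isomorphism is given by \eqref{eq explicit}, by Remark~\ref{rem f}. Over $\bar O$ it becomes an automorphism of $X_y\otimes\bar O$, which acts on $V\otimes\bar O$ by
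\[
 1-\mathbf n,\qquad\mathbf n=\sum_{l\geq1}t_\beta^{1/p^l}\,\varphi^{-l}(\xi_\beta)\bmod p.
\]
Here $\mathbf n\colon V'^\vee\otimes\bar O\to V'\otimes\bar O$ is a symmetric matrix. As the slope of $\varphi$ on these matrices is not zero, $l_0$ is the only exponent for which $\varphi^{-l}(\xi_\beta)$ is a unit multiple of $\xi_{0,n-1}$. Hence $\mathbf n_{0,n-1}=t_\beta^{1/p^{l_0}}$.

By Grothendieck-Messing theory, $\zeta$ is the component of weight $-1$ of $(1-\mathbf n)\eta(1+\mathbf n)$. Its coefficient at $\xi_{0,0}$ is
\[
 -(\mathbf n\eta\mathbf n)_{0,0}=-\mathbf n_{0,n-1}^2=-t_\beta^{2/p^{l_0}}.
\]
Since $p>2$, this is not zero in $\bar O$. This contradicts $\psi(t_{0,0})=0$.

(2) An isoclinic deformation of a one-dimensional formal group over a reduced complete local ring is trivial. So under the hypothesis of (2), $N_M$ is a point. Then $Z=D_{R^+}$ is a component of $I_y$, and $D_{R^-}$ is a component of $N_y$ by dimension. Write $D_{R^-}=\hat h(\hat J\times Z')$ for a component $Z'$ of $I_y$. As $Z'\subset D_{R^-}$, it meets $Z$ only in the closed point. Hence the components $\hat h(\hat J\times Z)$ and $D_{R^-}$ of $N_y$ meet set-theoretically in $C_y$.

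If $A\cong E\pot{\tau_1,\dots,\tau_d}$, then $V(\mfr_E)$ is an integral subscheme of dimension $d$ which lies in every component of $N_y$. It therefore equals $C_y$, contradicting (1).
\end{proof}

\begin{remark}
Theorem~\ref{thm C}(1) does not extend to all groups, so the compatibility with the leaves cannot be omitted from Theorem~\ref{thm B}(b). Consider a Hilbert modular threefold with $p$ inert. The stratum with slopes $\frac13,\frac23$ has $d=1$ and does not satisfy (a). It is open in the non-ordinary locus, which is a divisor with normal crossings whose triple points are superspecial \cite{GO}. Its singular locus is thus a smooth curve, and a union of central leaves. So this stratum is locally a product along each central leaf.
\end{remark}

\begin{thebibliography}{DHKZ26}

\bibitem[CS17]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

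\bibitem[Ch05]{Chai} C.-L.~Chai, \emph{Canonical coordinates on leaves of $p$-divisible groups: the two-slope case}, preprint, 2005.

\bibitem[DHKZ24]{DHKZ1} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[DHKZ26]{DHKZ2} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[dJ95]{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Fa99]{Fal} G.~Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[GO00]{GO} E.~Goren and F.~Oort, \emph{Stratifications of Hilbert modular varieties}, J. Algebraic Geom. \textbf{9} (2000).

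\bibitem[Ha17]{HamLoc} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017), arXiv:1601.03131.

\bibitem[Ha19]{Ham} P.~Hamacher, \emph{The product structure of Newton strata in the good reduction of Shimura varieties of Hodge type}, J. Algebraic Geom. \textbf{28} (2019), arXiv:1605.05540.

\bibitem[HK19]{HK} P.~Hamacher and W.~Kim, \emph{$l$-adic \'etale cohomology of Shimura varieties of Hodge type with non-trivial coefficients}, Math. Ann. \textbf{375} (2019).

\bibitem[Ho16]{Hong} S.~Hong, \emph{On the Hodge-Newton filtration for $p$-divisible groups of Hodge type}, arXiv:1606.06398.

\bibitem[HP17]{HP} B.~Howard and G.~Pappas, \emph{Rapoport-Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017).

\bibitem[Kim19]{Kim} W.~Kim, \emph{On central leaves of Hodge-type Shimura varieties with parahoric level structure}, Math. Z. \textbf{291} (2019).

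\bibitem[Kis10]{Kis} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Man05]{Man} E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem[MV07]{MV} E.~Mantovan and E.~Viehmann, \emph{On the Hodge-Newton filtration for $p$-divisible $\mathcal O$-modules}, arXiv:0710.4194.

\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Oo04]{Oort} F.~Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[OZ02]{OZ} F.~Oort and T.~Zink, \emph{Families of $p$-divisible groups with constant Newton polygon}, Doc. Math. \textbf{7} (2002).

\bibitem[RR96]{RR} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compos. Math. \textbf{103} (1996).

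\bibitem[SZ16]{SZ} A.~N.~Shankar and R.~Zhou, \emph{Serre-Tate theory for Shimura varieties of Hodge type}, arXiv:1612.06456.

\bibitem[Zh15]{Zhang} C.~Zhang, \emph{Stratifications and foliations for good reductions of Shimura varieties of Hodge type}, arXiv:1512.08102.

\end{thebibliography}

\end{document}
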